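# Optimal estimation of the response density for regression functions of arbitrary shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the model $Y=r(X)+\varepsilon$ with independent covariate and error, the density of $Y$ is known to be estimable at the parametric rate if $r'$ has no zero. We determine what is possible without conditions on the shape of $r$ or on the design. For a $p$-dimensional response and an error density of Sobolev smoothness $\beta$, the squared minimax rate at a point is $P(|r(X)-r(X')|\le b)/(nb^p)$, where $b=n^{-1/(2\beta)}$ and $X'$ is an independent copy of $X$. The parametric rate is attainable in the sup-norm if and only if the translates of the density of $r(X)$ have a finite entropy integral in $L_2$. In that case an efficient estimator obeys a functional central limit theorem. The condition holds for almost every regression function if there are more covariates than responses. For one covariate and a regression function with turning points, the optimal uniform rate is $n^{-1/2}\log n$, and we find the exact constant.

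## 1. Introduction

Independence of covariate and error makes the response density of a regression model a convolution, and this can make it unusually easy to estimate. For a regression function on an interval whose derivative has no zero, Schick and Wefelmeyer [24] obtained the parametric rate, a functional central limit theorem and an efficient estimator. They also observed that one critical point is enough to slow their estimator down. This leaves open whether another estimator could do better, and how much is gained from the covariate for a general regression function. These are the questions treated here.

Let $Y=r(X)+\varepsilon$ take values in $\mathbb R^p$. The covariate $X$ is independent of $\varepsilon$ and has an arbitrary distribution $G$ on an arbitrary measurable space. Write $Q$ for the distribution of $Z=r(X)$ and $f$ for the density of $\varepsilon$. We want to estimate the density $h=f*Q$ of $Y$ from $n$ independent copies of $(X,Y)$. Fix an integer $\beta\ge p+1$ and let $H^\beta$ be the $L_2$-Sobolev space of order $\beta$. We use two assumptions.

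**(F)** The density $f$ belongs to the class $\mathcal F$ of mean zero densities with $\int|z|^2f(z)\,dz\le L$ and $\|f\|_{H^\beta}\le L$.

**(R)** We have $|r|\le1$, and there is an estimator $\hat r$ based on $m$ observations such that, uniformly in $f\in\mathcal F$,
$$\int|\hat r-r|^2\,dG=O_p(m^{-2\alpha})\qquad\text{for some }\alpha>\max\Big\{\frac14,\frac{p+2}{4\beta}\Big\}.$$

The bound $1$ is a choice of units. If $r$ is Hölder of order $s$ on $[0,1]^d$, truncated piecewise polynomial least squares achieves every $\alpha<s/(2s+d)$, whatever the design [12, Theorem 11.3]. Since $2/5>3/8$, our assumptions cover the setting of [24], where $p=d=1$ and $\beta=s=2$, with monotonicity and all conditions on the design density removed.

The first result is a formula for the rate. Let $Z'$ be an independent copy of $Z$, and put
$$V(b)=b^{-p}P(|Z-Z'|\le b),\qquad b_n=n^{-1/(2\beta)}.$$
For every $r$ and $G$ satisfying (R), the minimax rate for $h(y)$ over $\mathcal F$ is
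$$\big(V(b_n)/n\big)^{1/2}.$$
The classical squared rate for a density in $\mathcal F$ is $1/(nb_n^p)$. Observing the covariate therefore multiplies it by the probability that two independent values of $r(X)$ lie within one bandwidth of each other. One estimator, with one bandwidth, attains the rate in all cases, and knowledge of $r$ and $G$ would not improve the rate.

The second result concerns the sup-norm and involves the following condition.

**(E)** The distribution $Q$ has a square-integrable density $q$, and $\int_0^\infty(\log\mathcal N(x))^{1/2}dx<\infty$. Here $\mathcal N(x)$ is the number of $L_2$-balls of radius $x$ needed to cover $\{q(\cdot-y):y\in[0,1]^p\}$.

We show that (E) is necessary and sufficient for uniform root-$n$ consistency, and also for the functional central limit theorem. It holds if $q\in H^s$ for some $s>0$, because $\mathcal N$ then grows polynomially. In particular $q$ may be unbounded.

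Section 2 treats known $r$ and $G$ and states the lower bounds. Section 3 constructs the estimator for unknown $r$ and $G$ and gives the minimax rates. Section 4 contains the characterization by (E) and the efficient estimator. Section 5 evaluates the rates. There we see that each covariate generically removes one dimension from the problem, and we obtain the exact minimax constant for regression functions with turning points. The remaining proofs are in Sections 6–11.

Convolution estimators originate with Frees [7]. Giné and Mason [9] and Nickl [20] prove functional limit theorems for known transformations of the observations. Root-$n$ results for regression are due to Müller [18], Støve and Tjøstheim [26], Escanciano and Jacho-Chávez [5], Schick and Wefelmeyer [24], Li and Tu [17] and Fitzpatrick *et al.* [6]. These papers give sufficient conditions for particular estimators. Slower rates of the local U-statistic for sums of powers were found by Schick and Wefelmeyer [23] and Müller *et al.* [19]. We know of no earlier bound showing that such slower rates are unavoidable.

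Several ideas are borrowed. For known $Q$, the value $h(y)$ is a linear functional of $f$, so its rate is governed by a modulus of continuity (Donoho and Liu [4]). Our formula evaluates this modulus by using the positivity of $Q$. That smoothing can give a central limit theorem over pregaussian classes which are not Donsker is known from [10], [21] and [25]. Our additive correction is modelled on the one in [24]. We use it also to remove the first-order effect of $\hat r$, in the manner of [3]. Other sources are named where they are used.

## 2. Known regression function

We write $\|\cdot\|$ for the sup-norm and $u^\wedge(t)=\int e^{it^\top z}u(z)\,dz$. The constants $c,C>0$ may change from line to line. Let $K$ be an even, infinitely differentiable kernel supported in the unit ball, with integral one and vanishing moments of orders $1,\dots,\beta$. Set $K_b(z)=b^{-p}K(z/b)$ and
$$q_b=K_b*Q,\qquad f_b=K_b*f,\qquad h_b=K_b*h.$$
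The bandwidth of our estimators always satisfies $b_n\le b\le b_n^{1/2}$.

Suppose that $r$ and $G$ are known. Then the errors are observable. Using $N$ of them, where $N/n\to1$, we can estimate $h$ by
$$\tilde h(y)=\frac1N\sum_{j=1}^Nq_b(y-\varepsilon_j).$$
This estimator has mean $h_b$. To describe its fluctuations, let $W$ be white noise on $\mathbb R^p$. For bounded $w\ge0$, and for $u\in L_2$ vanishing outside the ball of radius 2, define the separable Gaussian process
$$W_u^w(y)=\int u(y-z)w(z)^{1/2}\,W(dz).$$
Put
$$\gamma(u)=E\sup_{y\in[0,1]^p}|W_u^1(y)|,\qquad \Gamma(b)=\gamma(q_b).$$

In Section 6 we prove the following bounds for $0<b\le1/2$, with constants that depend neither on $Q$ nor on $f\in\mathcal F$:
$$c\le V(b)\asymp\|q_b\|_2^2,\qquad \|h_b-h\|\le Cb^\beta V(b)^{1/2},\tag{2.1}$$
$$cV(b)^{1/2}\le\Gamma(b)\le C\big(V(b)\log(1/b)\big)^{1/2},\tag{2.2}$$
$$E\|W_u^f\|\le C\gamma(u),\qquad E\|W_u^w\|\ge c_w\gamma(u).\tag{2.3}$$
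In the last bound $w$ is continuous and not identically zero. We also prove two dichotomies for $b\to0$.

- If $Q$ has a density in $L_2$, then $V$ is bounded and $\|h_b-h\|=o(b^\beta)$. Otherwise $V(b)\to\infty$.
- If (E) holds, then $\Gamma$ is bounded and $\gamma(q_b-q)\to0$. Otherwise $\Gamma(b)\to\infty$.

Section 7 shows that for each $n$ the white noise can be chosen so that, with $\zeta=\int f^{1/2}dW$,
$$\big\|N^{1/2}(\tilde h-h_b)-W^f_{q_b}+\zeta h_b\big\|=o_p\big(V(b)^{1/2}\big).\tag{2.4}$$
The variance of $\tilde h(y)$ is at most $\|f\|\|q_b\|_2^2/N$, and $b^\beta\ge n^{-1/2}$. Hence, uniformly in $f$ and $Q$,
$$\tilde h(y)-h(y)=O_p\big(b^\beta V(b)^{1/2}\big),\qquad \|\tilde h-h\|=O_p\big(n^{-1/2}\Gamma(b)+b^\beta V(b)^{1/2}\big).\tag{2.5}$$

We turn to lower bounds. Call $f_0\in\mathcal F$ *inner* if it satisfies both inequalities in (F) strictly. We take $L$ large enough for the standard normal density to be inner. A *neighborhood* of $f_0$ is a set
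$$\mathcal U=\{f\in\mathcal F:\|\partial^\nu(f-f_0)\|\le\rho\text{ for }|\nu|\le\beta\},\qquad\rho>0.$$
We call $a_n$ a *lower rate* on a set of densities if there is a $c>0$ with the following property. For all large $n$ and every estimator, the error exceeds $ca_n$ with probability at least $1/4$ under some density in the set. A lower rate on $\mathcal F$ is the *minimax rate* if some estimator has error $O_p(a_n)$ uniformly on $\mathcal F$. Put $\bar b_n=(\log n/n)^{1/(2\beta)}$.

**Theorem 1.** *Let $r$ and $G$ be known, with $|r|\le1$.*

*(a) For each $y$, $(V(b_n)/n)^{1/2}$ is a lower rate for $h(y)$ on $\mathcal F$, with a constant that does not depend on $Q$.*

*(b) If $V(b)\ge b^{-\kappa}$ for some $\kappa>0$ and all small $b$, then $(V(\bar b_n)\log n/n)^{1/2}$ is a lower rate in the sup-norm on $\mathcal F$.*

*(c) If* (E) *fails, then $n^{-1/2}\Gamma(b_n^{1/2})$ is a lower rate in the sup-norm on every neighborhood of every inner density.*

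The proof is in Section 10.

## 3. Unknown regression function

Split the sample into blocks of sizes $m$, $m$ and $N=n-2m$, where $m=\lfloor n/\log n\rfloor$. Compute $\hat r$ from the first block, and set $\hat Z_j=\hat r(X_j)$ and $\hat\varepsilon_j=Y_j-\hat Z_j$. Let $\hat f$ be the kernel density estimator with kernel $K_b$ based on the residuals of the second block. Number the third block $1,\dots,N$. The convolution estimator is
$$\hat h_0(y)=\frac1{N^2}\sum_{i=1}^N\sum_{j=1}^NK_b(y-\hat\varepsilon_i-\hat Z_j).$$
With $\delta=r-\hat r$, it contains the first-order bias
$$\Delta(y)=\int\big(\nabla f_b(y-r(x))-\nabla h_b(y)\big)^\top\delta(x)\,G(dx),$$
which need not be of order $n^{-1/2}$. To remove it, take $\psi(z)=(\tanh z_1,\dots,\tanh z_p)^\top$, with Jacobian $\psi'$. Let $\bar\psi$ and $\hat A$ be the averages of $\psi(\hat\varepsilon_j)$ and $\psi'(\hat\varepsilon_j)$ over the third block. Our estimator is
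$$\hat h=\hat h_0-\hat C,\qquad \hat C(y)=\frac1N\sum_{j=1}^N\nabla\hat f(y-\hat Z_j)^\top\hat A^{-1}\big(\psi(\hat\varepsilon_j)-\bar\psi\big).$$

By the moment bound in (F), the matrix $A=\int\psi'f$ has a uniformly bounded inverse. Define
$$H_1(y)=\frac1N\sum_{j=1}^N\big(f(y-Z_j)-h(y)\big),$$
$$H_2(y)=\frac1N\sum_{j=1}^N\big(\nabla f(y-Z_j)-\nabla h(y)\big)^\top A^{-1}\Big(\psi(\varepsilon_j)-\int\psi f\Big).$$
In Sections 8 and 9 we prove
$$\|\hat h_0-\tilde h-H_1-\Delta\|=o_p(n^{-1/2}),\tag{3.1}$$
$$\|\hat C-H_2-\Delta\|=o_p(n^{-1/2}).\tag{3.2}$$

Since $\beta-5/4>p/2$, the Hilbert space $\mathbb H=H^{\beta-5/4}$ embeds continuously in $C_0(\mathbb R^p)$. The terms $H_1$ and $H_2$ are averages of i.i.d. bounded, centered elements of $\mathbb H$. Thus $n^{1/2}H_1$ and $n^{1/2}H_2$ have uniformly bounded second moments in the sup-norm and are tight in $C_0(\mathbb R^p)$. It follows that (2.5) holds with $\hat h$ in place of $\tilde h$. Combining this with (2.2) and Theorem 1, we arrive at the minimax rates.

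**Theorem 2.** *Suppose* (F) *and* (R) *hold. Then*
$$\|\hat h-\tilde h-H_1+H_2\|=o_p(n^{-1/2}).\tag{3.3}$$
*The following rates are minimax, whether or not $r$ and $G$ are known.*

*(a) For every $Q$, the minimax rate for $h(y)$ is*
$$\left(\frac{P(|r(X)-r(X')|\le b_n)}{nb_n^p}\right)^{1/2},$$
*and $\hat h$ attains it with $b=b_n$. It is the parametric rate if and only if $Q$ has a square-integrable density.*

*(b) If $V(b)\ge b^{-\kappa}$ for some $\kappa>0$ and all small $b$, the minimax rate in the sup-norm is $(V(\bar b_n)\log n/n)^{1/2}$, and $\hat h$ attains it with $b=\bar b_n$.*

*(c) If $\Gamma(b^2)=O(\Gamma(b))$ as $b\to0$, the minimax rate in the sup-norm is $n^{-1/2}\Gamma(b_n)$, and $\hat h$ attains it with $b=b_n$.*

The upper bounds are uniform over every set of pairs $(r,G)$ on which (R) holds uniformly. Part (b) covers polynomial losses relative to $n^{-1/2}$. Part (c) covers the parametric rate and the case that $\Gamma(b)$ has the order of a power of $\log(1/b)$. For the remaining $Q$, part (a), (2.2) and (2.5) determine the sup-norm rate only up to a factor $(\log n)^{1/2}$. Whether that rate is parametric, however, can be decided for every $Q$, as we show next.

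## 4. An efficient estimator

In this section $b=b_n$. Suppose first that $Q$ has a density $q\in L_2$. Then $\|h_b-h\|=o(n^{-1/2})$ and $q_b\to q$ in $L_2$. By (3.3), $\hat h(y)$ is asymptotically linear with influence function
$$I_y=f(y-Z)+q(y-\varepsilon)-2h(y)-\big(\nabla f(y-Z)-\nabla h(y)\big)^\top A^{-1}\big(\psi(\varepsilon)-E\psi(\varepsilon)\big).$$

If (E) holds, then (2.3) gives $E\|W^f_{q_b}-W^f_q\|\le C\gamma(q_b-q)\to0$. The processes $W^f_{q_b}$ have paths in $C_0(\mathbb R^p)$; see Section 6. By (2.4) and (3.3), $n^{1/2}(\hat h-h)$ is therefore tight in $C_0(\mathbb R^p)$, and so it converges in distribution.

If (E) fails, then $\Gamma(b)\to\infty$. By (2.2), (2.4) and (3.3), $N^{1/2}(\hat h-h)$ is the sum of $W^f_{q_b}$, a deterministic function, and a term of order $o_p(\Gamma(b))$. The median of a Gaussian norm is comparable to its mean. Hence (2.3) and Anderson's inequality show that $N^{1/2}\|\hat h-h\|\ge c\Gamma(b)$ with probability at least $1/2-o(1)$. Theorem 1(c) rules out the parametric rate for all other estimators as well.

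For efficiency, let $q\in L_2$, put $\ell=-\nabla f/f$, and assume that the Fisher information $J=\int\ell\ell^\top f$ is finite. Let $I_y^*$ be $I_y$ with $A^{-1}(\psi(\varepsilon)-E\psi(\varepsilon))$ replaced by $J^{-1}\ell(\varepsilon)$. For $p=1$ this is the efficient influence function found in [24]. We check that it remains so here, in the model where the numerical bounds in (F) and (R) are not imposed.

Consider the paths $(1+ta)\,dG$, $(1+t\varphi)f$ and $r+t\varrho$. Here $a$ and $\varrho$ are bounded, $\varphi$ is smooth and bounded with bounded derivatives, and $a(X)$, $\varphi(\varepsilon)$ and $\varepsilon\varphi(\varepsilon)$ have mean zero. The score is $a(X)+\varphi(\varepsilon)+\varrho(X)^\top\ell(\varepsilon)$. The derivative of $h(y)$ exists uniformly in $y$ and equals
$$E\big[f(y-Z)a(X)+q(y-\varepsilon)\varphi(\varepsilon)-\nabla f(y-Z)^\top\varrho(X)\big].$$
This is the inner product of the score with $I_y^*$, because $E\ell(\varepsilon)=0$ and $E[q(y-\varepsilon)\ell(\varepsilon)]=-\nabla h(y)$. Since $E[\varepsilon\ell(\varepsilon)^\top]$ is the identity matrix,
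$$q(y-\varepsilon)-h(y)-E[q(y-\varepsilon)\varepsilon]^\top\ell(\varepsilon)$$
is orthogonal to $1$ and $\varepsilon$. Thus $I^*_y$ lies in the closure of the set of scores and is the efficient influence function.

To attain it we estimate $\ell$, adapting [1] and [22]. Put $a=1/\log n$. Let $\bar f$ be defined like $\hat f$, but with bandwidth $a^9$, and take
$$\psi=-\nabla\bar f\big/(a^2+\bar f^2)^{1/2}.\tag{4.1}$$
Set $\hat C=0$ if $\hat A$ is singular. This $\psi$ and its first two derivatives are bounded by a power of $\log n$. By (8.2) and the argument for (9.1), $\|\bar f-f\|+\|\nabla\bar f-\nabla f\|=O_p(a^{9/4})$. Hence
$$\big\|\psi+\nabla f/(a^2+f^2)^{1/2}\big\|=O_p(a^{1/4}).$$
Dominated convergence now gives $\int|\psi-\ell|^2f=o_p(1)$, and so $A=\int\psi\ell^\top f=J+o_p(1)$.

The proof of (3.2) is written to cover such a $\psi$. A conditional variance calculation in $\mathbb H$ then lets us replace $A^{-1}(\psi-\int\psi f)$ by $J^{-1}\ell$ in $H_2$, with error $o_p(n^{-1/2})$. Finally, pointwise efficiency and tightness imply efficiency in the sup-norm [27, Section 25.7]. We have proved the following result.

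**Theorem 3.** *Suppose* (F) *and* (R) *hold and $b=b_n$. The following are equivalent.*

1. *Condition* (E) *holds.*
2. *Some estimator, possibly depending on $r$ and $G$, has sup-norm error $O_p(n^{-1/2})$ uniformly on some neighborhood of some inner density.*
3. *The process $n^{1/2}(\hat h-h)$ converges in distribution in $C_0(\mathbb R^p)$.*

*The limit is centered Gaussian with covariance function $E[I_xI_y]$. If* (E) *holds, $J$ is finite and $\psi$ is given by* (4.1)*, then the convergence holds with covariance function $E[I_x^*I_y^*]$, and $\hat h$ is efficient.*

Condition (E) is strictly stronger than $q\in L_2$. By Banach's theorem on lacunary coefficients [28, Chapter XII], there is a continuous positive density $g$ on $[0,1]$ whose Fourier coefficient at $3^j$ is $c/j$ for all $j\ge1$. Let $X$ have density $g$ and let $r(x)=x$. By Bessel's inequality, the $L_2$-distance between translates of $g$ dominates a multiple of the canonical distance of the series
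$$\sum_j j^{-1}\big(\zeta_j\cos(2\pi3^jy)+\zeta_j'\sin(2\pi3^jy)\big),$$
where the $\zeta_j,\zeta_j'$ are independent and standard normal. This series is almost surely unbounded, since a bounded lacunary series has summable coefficients by Sidon's theorem. So (E) fails by Dudley's theorem. In this model $h$ can be estimated at the parametric rate at every point, but not uniformly.

## 5. Critical points and dimension

We first show that, in the setting of [24], the restriction on $r'$ is necessary for every estimator.

**Corollary 1.** *Let $p=1$, let $r\in C^2[0,1]$, and let $X$ have a density on $[0,1]$ that is of bounded variation and bounded away from zero. The minimax rate, at a point or in the sup-norm, is $n^{-1/2}$ if and only if $r'$ has no zero.*

*Suppose $r'$ has finitely many zeros $x_i$, with $|r'(x)|\asymp|x-x_i|^{\nu_i-1}$ near $x_i$, and $\nu=\max\nu_i>2$. Then the two minimax rates are $n^{-\vartheta}$ and $(\log n/n)^\vartheta$, where $\vartheta=\frac12-\frac{\nu-2}{4\beta\nu}$.*

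*Proof.* If $r'$ has no zero, then $q$ has bounded variation. Hence $q\in H^{1/4}$ and (E) holds. If $r'(x_0)=0$, then
$$|r(x)-r(x')|\le C|x-x'|\big(|x-x_0|+|x'-x_0|\big).$$
Thus $|r(x)-r(x')|\le b$ whenever $|x-x_0|\ge b^{1/2}$ and $|x'-x|\le cb/|x-x_0|$. This gives $V(b)\ge c\log(1/b)$.

In the last case, $q(z)\le C\sum_i|z-r(x_i)|^{1/\nu-1}$, and some interval of length $b$ has $Q$-measure at least $cb^{1/\nu}$. By (2.1), $V(b)\asymp b^{2/\nu-1}$, and Theorem 2 applies. ∎

With more covariates than responses, the parametric rate is typical whether or not there are critical points. The proof uses Kaufman's averaging argument [14]; see also [13].

**Corollary 2.** *Let $X$ have a bounded density on $[0,1]^d$, let $r_0$ be Lipschitz, and let $r(x)=r_0(x)+Mx$. For Lebesgue almost every $p\times d$ matrix $M$, the following holds whenever $r$ satisfies* (R) *in suitable units. If $d>p$, then* (E) *holds. If $d\le p$, the minimax rates at a point and in the sup-norm are $n^{-1/2+(p-d)/(4\beta)+o(1)}$.*

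*Proof.* Give $M$ independent standard normal entries. Then
$$E_M|Q^\wedge(t)|^2\le E\exp\big(-|t|^2|X-X'|^2/2\big)\le C(1+|t|)^{-d}.$$
So almost surely $\int(1+|t|)^s|Q^\wedge(t)|^2dt<\infty$ for all $s<d-p$. If $d>p$, this gives $q\in H^{1/4}$. If $d\le p$, Lemma 1 below with a compactly supported $\omega$ gives $V(b)=O(b^s)$. The Lipschitz property gives $V(b)\ge cb^{d-p}$. Now apply Theorem 2(a) and the remark after that theorem. ∎

With one covariate and one response, the typical non-monotone regression function has nondegenerate turning points. The error process is then logarithmically correlated, and we can compute the optimal constant.

**Theorem 4.** *Let $p=1$, and let $X$ have a continuous positive density $g$ of bounded variation on $[0,1]$. Let $r\in C^2[0,1]$ with $|r|\le1$. Suppose the zeros $x_i$ of $r'$ form a nonempty finite subset of $(0,1)$, that $r''(x_i)\ne0$, and that the values $r(x_i)$ are distinct. Put*
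$$\sigma(f)=\frac2{2\beta+1}\,\max_y\Big(\sum_i\frac{g(x_i)^2}{|r''(x_i)|}\,f(y-r(x_i))\Big)^{1/2}.$$
*If $f\in\mathcal F$ has a bounded derivative of order $\beta$ and $b=n^{-1/(2\beta+1)}$, then*
$$\frac{n^{1/2}}{\log n}\,\|\hat h-h\|\to\sigma(f)\quad\text{in probability}.$$
*The upper bound in this statement is uniform over subsets of $\mathcal F$ on which $\|f^{(\beta)}\|$ is bounded. Conversely, for every neighborhood $\mathcal U$ of an inner density $f_0$, every $\lambda<1$, and all estimators $T_n$, possibly depending on $r$ and $g$,*
$$\sup_{f\in\mathcal U}P_f\Big(\frac{n^{1/2}}{\log n}\,\|T_n-h\|>\lambda\sigma(f_0)\Big)\to1.$$

The proof is in Section 11. For the function $r(x)=\sin(2\pi x)$ discussed in [24], with uniform design and $\beta=2$, the constant is $(5\pi)^{-1}\max_y(f(y-1)+f(y+1))^{1/2}$.

## 6. Properties of $V$ and $\Gamma$

We use the following facts on centered Gaussian processes; see [11] and [16].

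- *Anderson's inequality.* For a symmetric convex set $S$, the probability $P(\xi+t\mu\in S)$ is nonincreasing in $t\ge0$. Enlarging the covariance of $\xi$ does not increase $P(\xi\in S)$.
- *Concentration.* A finite supremum deviates from its mean by at most the order of the largest standard deviation. The median and the moments of a Gaussian norm are comparable.
- *Sudakov–Fernique.* Enlarging the variances of the increments does not decrease the expected supremum.
- *Dudley–Fernique.* The expected supremum is at most a multiple of the entropy integral, and a finite integral gives continuous paths. For a stationary process that is continuous in probability, boundedness on a cube implies that the integral is finite.

Positivity of $Q$ enters through the next lemma.

**Lemma 1.** *Let $\omega\ge0$ be smooth and integrable together with its derivatives. Then*
$$\int\omega(bt)|Q^\wedge(t)|^2dt\le CV(b),\qquad b>0.$$
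*If $\omega(0)>0$, the integral is also at least $cV(b)$. The constants depend only on $\omega$ and $p$.*

*Proof.* The integral equals $b^{-p}E\,\omega^\wedge((Z-Z')/b)$, and $|\omega^\wedge(z)|\le C(1+|z|)^{-p-1}$. Partition $\mathbb R^p$ into cubes of diameter $b$, with $Q$-measures $\pi_j$, $j\in\mathbb Z^p$. Then
$$E\big|\omega^\wedge((Z-Z')/b)\big|\le C\sum_{i,j}\frac{\pi_i\pi_j}{(1+|i-j|)^{p+1}}\le C\sum_j\pi_j^2\le CP(|Z-Z'|\le b).$$
If $\omega(0)>0$, then $\omega\ge c\,\phi*\phi$ for a smooth even density $\phi$ with small support. The transform $(\phi^\wedge)^2$ is nonnegative, and it is at least $1/4$ on the unit ball. ∎

Take $\omega(t)=e^{-|t|^2}$. We obtain $V(b)\le CV(b')$ for $b'\le b$, and hence $V(b)\ge cV(2)=c2^{-p}$ for $b\le 2$. By monotone convergence, $V$ is bounded if $Q^\wedge\in L_2$ and tends to infinity otherwise.

The choices $\omega=|K^\wedge|^2$ and $\omega=|t|^2|K^\wedge|^2$ give $\|q_b\|_2^2\asymp V(b)$ and $\|\nabla q_b\|_2^2\le Cb^{-2}V(b)$. With Dudley's bound, this proves (2.2).

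Since $|1-K^\wedge(t)|\le C\min(1,|t|)^{\beta+1}$, Fourier inversion gives
$$\|h_b-h\|\le Cb^\beta\int\min(1,|bt|)\,|t|^\beta|f^\wedge(t)|\,(1+|bt|^2)^{-\beta/2}|Q^\wedge(t)|\,dt.$$
The Cauchy–Schwarz inequality and Lemma 1 complete the proof of (2.1). If $Q^\wedge\in L_2$, the last integral tends to zero by dominated convergence.

For (2.3), let $m_j$ be the supremum of $f$ within distance 2 of the cube $j+[0,1]^p$. The Sobolev embedding gives $\sum_jm_j^2\le CL^2$. On this cube the covariance of $W_u^f$ is dominated by $m_j$ times that of the stationary process $W_u^1$. Hence
$$\sum_jE\sup_{j+[0,1]^p}|W_u^f|^4\le C\gamma(u)^4\sum_jm_j^2.$$
This proves the first bound. It also shows that $W_u^f$ vanishes at infinity if $\gamma(u)<\infty$.

For the second bound, choose a cube $I$ with $w\ge c\mathbf 1_I$. On $[0,1]^p$, the process $W_u^1$ is a sum of a fixed number of processes $W_u^{\mathbf 1_{I'}}$, where the $I'$ are translates of $I$. Their sup-norms over $\mathbb R^p$ all have the same law. So $\gamma(u)\le CE\|W_u^{\mathbf 1_I}\|\le CE\|W_u^w\|$.

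It remains to prove the dichotomy for $\Gamma$. Under (E), $W_q^1$ has continuous paths and an integrable supremum on compact sets. Since $W^1_{q_b}=K_b*W^1_q$, dominated convergence gives $\gamma(q_b-q)\to0$. Conversely, let $\liminf\Gamma(b)<\infty$. By (2.2), $Q$ has a density $q\in L_2$, and so $q_b\to q$ in $L_2$. Passing to the limit on finite subsets of the cube gives $\gamma(q)\le\liminf\Gamma(b)$. Fernique's theorem yields (E).

## 7. Proof of (2.4)

We need a maximal inequality over all of $\mathbb R^p$.

**Lemma 2.** *Let $U,U_1,\dots,U_N$ be i.i.d. continuously differentiable random functions on $\mathbb R^p$. Suppose that, for constants $0<\tau\le R$,*
$$\sup_yEU(y)^2\le\tau^2,\qquad\|U\|\le N^{1/2}\tau,\qquad\|U\|_2+\|\nabla U\|_2+\|\nabla U\|\le R.$$
*Then $S=N^{-1/2}\sum_j(U_j-EU)$ satisfies $E\|S\|\le C_\kappa\tau(R/\tau)^\kappa$ for every $\kappa>0$. The same bound holds for the centered Gaussian process with the covariance of $U$.*

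*Proof.* Let $k>p+2$. Rosenthal's inequality gives
$$E|S(y)|^k\le C_k\big((EU(y)^2)^{k/2}+N^{1-k/2}E|U(y)|^k\big)\le C_k\tau^{k-2}EU(y)^2.$$
Integration yields $E\|S\|_k^k\le C_k\tau^{k-2}R^2$. In the same way, $E\|\nabla S\|_k^k\le C_kR^k$. The Gagliardo–Nirenberg inequality $\|S\|\le C_k\|S\|_k^{1-p/k}\|\nabla S\|_k^{p/k}$ and Hölder's inequality give
$$E\|S\|\le C_k\tau(R/\tau)^{(p+2)/k}.$$
The hypotheses persist as $N$ increases. The Gaussian bound therefore follows from the central limit theorem on finite sets and Fatou's lemma. ∎

In all our applications, $U$ is a convolution of $K_b$, or of one of its derivatives, with a signed measure of total variation at most $n$, and $1/\tau$ is at most a power of $n$. So $R/\tau$ can be taken to be a power of $n$. The conclusion is then $\|S\|=O_p(n^{o(1)}\tau)$, by which we mean $O_p(n^\kappa\tau)$ for every $\kappa>0$.

Let $\mathbb B_N$ be the empirical process of the errors. Let
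$$\mathbb B(dz)=f(z)^{1/2}W(dz)-\zeta f(z)\,dz$$
be the corresponding Brownian bridge. We must compare $q_b*\mathbb B_N$ with $q_b*\mathbb B$.

Partition $\mathbb R^p$ into cubes of diameter $a=bn^{-\kappa}$, with $\kappa>0$ small. Write $[z]$ for the center of the cube containing $z$. Then
$$|q_b(y-z)-q_b(y-[z])|\le Cn^{-\kappa}\bar q(y-z),\qquad\bar q(y)=b^{-p}P(|Z-y|\le2b).$$
We have $\|\bar q\|_2^2\le CV(4b)\le CV(b)$ and $\|\bar q\|\le b^{-p}\le n^{p/(2\beta)}$, where $p/(2\beta)<1/2$. Apply Lemma 2 with $\tau=Cn^{-\kappa}V(b)^{1/2}$. It shows that replacing $q_b(y-z)$ by $q_b(y-[z])$ changes each of the two processes by $o_p(V(b)^{1/2})$ in the sup-norm.

The uniform empirical process can be coupled with a Brownian bridge to within $O_p(N^{-1/2}\log N)$ in the sup-norm [15]. Represent the cubes by disjoint subintervals of $[0,1]$ with the same probabilities. On an enlarged probability space we can then choose $W$ so that
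$$\sup_I|\mathbb B_N(I)-\mathbb B(I)|=O_p(n^{-1/2}\log n),$$
where $I$ runs through the cubes. The sum of $|q_b(y-z)|$ over all centers $z$ is at most $Ca^{-p}$. Hence the discretized processes differ by $O_p(n^{p\kappa+p/(2\beta)-1/2}\log n)$. This tends to zero for small $\kappa$, and (2.4) follows.

## 8. Proof of (3.1)

Choose $\eta=n^{-\alpha'}$, where $\alpha'<\min(\alpha,1/2)$ still satisfies the inequality in (R). With probability tending to one, $\int|\delta|^2dG\le\eta^2$. We work on this event, conditionally on the first two blocks. We write $P$ for the conditional expectation and $P_N$ for the average over the third block.

Put $D_b=1+\|\nabla^2f_b\|$. Then
$$D_b^2\le C+C\int(1+|t|)^{4-2\beta}|K^\wedge(bt)|^2dt.$$
The right side is $O(\log n)$ unless $(p,\beta)=(1,2)$. In that case it is $O(n^{1/4})$, while $\alpha'>3/8$. Thus, for some $\kappa>0$,
$$\eta b^{-1-p/2}+n^{1/2}\eta^2D_b+n^{-1/2}b^{-p}=O(n^{-\kappa}).\tag{8.1}$$
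From $|1-K^\wedge(bt)|\le C|bt|^{1/4}$ we also get
$$\|f_b-f\|_{\mathbb H}+\|\nabla f_b-\nabla f\|_{\mathbb H}\le Cb^{1/4}.\tag{8.2}$$

Let $\mathbb F$ and $\mathbb Q$ be the empirical distributions of $\hat\varepsilon_j=\varepsilon_j+\delta(X_j)$ and $\hat Z_j=Z_j-\delta(X_j)$. Let $F^*$ and $Q^*$ be their conditional means, and set $f_b^*=K_b*F^*$ and $q_b^*=K_b*Q^*$. Then
$$\hat h_0=f_b^**Q^*+q_b^**(\mathbb F-F^*)+f_b^**(\mathbb Q-Q^*)+K_b*(\mathbb F-F^*)*(\mathbb Q-Q^*).$$

The first term at $y$ is $Pf_b(y-Z+\delta(X)-\delta(X'))$. By Taylor's theorem it equals $h_b(y)+\Delta(y)+O(\eta^2D_b)$, uniformly in $y$.

The second term differs from $\tilde h-h_b$ by $(P_N-P)U$, where $U=q_b^*(\cdot-\hat\varepsilon)-q_b(\cdot-\varepsilon)$. Minkowski's inequality gives
$$\|q_b^*(\cdot-s)-q_b\|_2\le\|\nabla K_b\|_2(|s|+\eta).$$
Since $\varepsilon$ is independent of $X$ and has a bounded density, $PU(y)^2\le C\eta^2b^{-2-p}$. Also $\|U\|\le Cb^{-p}$. Lemma 2 with $\tau=C(\eta b^{-1-p/2}+n^{-1/2}b^{-p})$, together with (8.1), shows that the difference is $o_p(n^{-1/2})$.

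For the third term, take $U=f_b^*(\cdot-\hat Z)-f_b(\cdot-Z)$. This function is bounded both by $C$ and by $C(|\delta(X)|+\eta)$. By Lemma 2 with $\tau=C\eta$, the third term equals $(P_N-P)f_b(\cdot-Z)+o_p(n^{-1/2})$. By (8.2) and a variance calculation in $\mathbb H$, this is $H_1+o_p(n^{-1/2})$.

An empirical characteristic function has variance at most $1/N$. Fourier inversion and the Cauchy–Schwarz inequality therefore bound the expected sup-norm of the fourth term by
$$N^{-1}\int|K^\wedge(bt)|\,dt=O(n^{-1}b^{-p})=o(n^{-1/2}).$$
This proves (3.1).

## 9. Proof of (3.2)

We allow $\psi$ to depend on the first two blocks. We use only that $\psi$ and its first two derivatives are bounded by a power of $\log n$, and that $A^{-1}=O_p(1)$.

Apply Lemma 2 on the second block to the components of $\nabla K_b(\cdot-\hat\varepsilon)$, with $\tau=Cb^{-1-p/2}$. Since $\|\nabla f_b^*-\nabla f_b\|\le\eta D_b$, we get
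$$\varrho:=\|\nabla\hat f-\nabla f_b\|=O_p\big(n^{-1/2+o(1)}b^{-1-p/2}+\eta D_b\big).\tag{9.1}$$
By (8.1) and $\eta\ge n^{-1/2}$, there is a $\kappa>0$ such that
$$\varrho+\eta D_b\le n^{1/2}\eta(\varrho+\eta D_b)=O_p(n^{-\kappa}).\tag{9.2}$$
In particular, $\nabla\hat f$ is bounded by a constant with probability tending to one.

Let $u$, $u_0$, $v$ and $v_0$ denote
$$\psi(\hat\varepsilon),\qquad\psi(\varepsilon),\qquad\nabla\hat f(y-\hat Z),\qquad\nabla f_b(y-Z),$$
each centered under $P$. Then $\hat C(y)=\operatorname{tr}(\hat A^{-1}S(y))$, where
$$S(y)=P[uv^\top]+(P_N-P)[uv^\top]-P_Nu\,P_Nv^\top.$$
In $L_2(P)$, and uniformly in $y$, we have $u-u_0=O(n^{o(1)}\eta)$ and $v-v_0=O(\varrho+\eta D_b)$. We treat the three terms of $S$ in turn. All remainders are uniform in $y$.

By independence and Taylor's theorem,
$$P\big(\psi(\hat\varepsilon)\mid X\big)=\int\psi f+A\delta(X)+O\big(n^{o(1)}|\delta(X)|^2\big).$$
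Since $v$ is a bounded, centered function of $X$, we obtain
$$P[uv^\top]=AP[\delta(X)v_0^\top]+O\big(n^{o(1)}\eta(\varrho+\eta D_b)\big).$$
The remainder is $o_p(n^{-1/2})$ by (9.2), and $\operatorname{tr}P[\delta(X)v_0^\top]=\Delta(y)$.

Next apply Lemma 2 to the entries of $uv^\top-u_0v_0^\top$, with $\tau=n^{o(1)}(\varrho+\eta D_b)$. Since $P[u_0v_0^\top]=0$, the second term is $P_N[u_0v_0^\top]+o_p(n^{-1/2})$. By (8.2) and a variance calculation in $\mathbb H$,
$$\operatorname{tr}\big(A^{-1}P_N[u_0v_0^\top]\big)=H_2(y)+o_p(n^{-1/2}).$$

The third term is $O_p(n^{-1+o(1)})$, again by Lemma 2.

These bounds also show that $\|S\|=O_p(n^{o(1)}\eta)$. Moreover, $\hat A-A=O_p(n^{o(1)}\eta)$. Replacing $\hat A^{-1}$ by $A^{-1}$ thus costs $O_p(n^{o(1)}\eta^2)=o_p(n^{-1/2})$. This proves (3.2).

## 10. Proof of Theorem 1

As $r$ and $G$ are known, the errors are sufficient, and we may take them as the observations.

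*Parts (a) and (b).* Let $f_0$ be the standard normal density and $I$ a unit cube. Let $k$ be a smooth even density that is supported in the ball of radius 2 and positive on the closed unit ball. For $b\le1$, put $v=k_b*Q$ and $V=V(b)$. By positivity and Lemma 1,
$$\int v\,dQ\ge cV,\qquad\|v\|_2^2\le CV,\qquad\|v\|_{H^\beta}^2\le Cb^{-2\beta}V.$$

For $y\in I$, let $\phi_y$ have the same integral and first moments as $v(y-\cdot)$. We take it to be a combination, with bounded coefficients, of $p+1$ fixed smooth functions whose compact supports are at distance more than 3 from $I$. Set
$$u_y=v(y-\cdot)-\phi_y,\qquad f_y=f_0+\lambda(nV)^{-1/2}u_y.$$
The perturbation is supported in a fixed compact set and has $H^\beta$-norm at most $C\lambda n^{-1/2}b^{-\beta}$. So $f_y\in\mathcal F$ if $0<\lambda\le cn^{1/2}b^\beta$. The response densities are separated, since
$$\big((f_y-f_0)*Q\big)(y)=\lambda(nV)^{-1/2}\int v\,dQ\ge c\lambda(V/n)^{1/2}.\tag{10.1}$$

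Put $\rho(x,y)=V^{-1}\int u_xu_y/f_0$. Then $|\rho|\le C$. Since $v\ge0$ has integral one, we also have $\int_I|\rho(x,y)|\,dx\le C/V$.

For (a), choose $I$ to contain the given point $y$, and take $b=b_n$ and a small constant $\lambda$. The $\chi^2$-divergence of $f_y^{\otimes n}$ from $f_0^{\otimes n}$ is at most $e^{C\lambda^2}-1\le1$. Every test between them therefore has an error probability of at least $1/4$, and (10.1) gives the claim.

For (b), take $b=\bar b_n$ and $\lambda^2=c\log n$. The $\chi^2$-divergence of the mixture $\int_If_y^{\otimes n}dy$ from $f_0^{\otimes n}$ is
$$\int_I\int_I\Big(1+\frac{\lambda^2\rho(x,y)}n\Big)^ndx\,dy-1\le\int_I\int_I\big(e^{\lambda^2|\rho(x,y)|}-1\big)\,dx\,dy\le\frac{Ce^{C\lambda^2}}V.$$
As $V$ is at least a positive power of $n$, this tends to zero for small $c$. Again (10.1) gives the claim.

*Part (c).* Here we use a Gaussian prior whose effective dimension grows with $n$. The argument is a Bernstein–von Mises approximation in the spirit of [8]. We keep track of the constant for use in Theorem 4.

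**Lemma 3.** *Let $\mathcal U$ be a neighborhood of an inner density $f_0$, and let $w=(f_0-a)_+$ with $0<a<\|f_0\|$. Let $k$ be a smooth even kernel with integral one, supported in the unit ball. Suppose $b\to0$, $nb^{2\beta+p}/\log n\to\infty$ and $t_n\to\infty$. Then, for $\lambda<1$ and all estimators $T_n$,*
$$\sup_{f\in\mathcal U}P_f\big(n^{1/2}\|T_n-h\|>\lambda t_n/\|k\|_1\big)\ge P\big(\|W^w_{k_b*Q}\|>t_n\big)-o(1).$$

*Proof.* We first construct the prior. Put $\chi=w^{1/2}$. Let $(e_i)$ be an orthonormal basis of the orthogonal complement of $\chi,z_1\chi,\dots,z_p\chi$ in $L_2$. With independent standard normal $\zeta_i$, define
$$u=\|k\|_1^{-1}\sum_i\zeta_i\,k_b*(\chi e_i).$$
This smooth Gaussian function has integral zero and first moments zero. For small $b$ it is supported in the compact set $\{f_0\ge a/2\}$. Dudley's bound gives
$$\|\partial^\nu u\|=O_p\big((b^{-2|\nu|-p}\log n)^{1/2}\big).\tag{10.2}$$
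Only $p+1$ fixed bounded directions of the white noise have been removed. Thus, in the sup-norm,
$$\|k\|_1\,Q*u=W^w_{k_b*Q}+O_p(1).\tag{10.3}$$

By uniform continuity of $f_0$, we have $|k_b|*w\le\|k\|_1f_0$ for small $b$. The inequality $(k_b*(\chi e))^2\le(|k_b|*w)(|k_b|*e^2)$ then yields
$$\int\big(k_b*(\chi e)\big)^2/f_0\le\|k\|_1^2\|e\|_2^2,\qquad e\in L_2.\tag{10.4}$$

Fix $\tau>0$. Let $\pi$ be the law of $\theta=\tau u/f_0$, and write this series as $\theta=\sum_i\zeta_i\theta_i$. Set
$$f_\theta=f_0(1+n^{-1/2}\theta),\qquad R_n=n^{1/6}/\log n,\qquad\Theta=\{\theta:\|\theta\|\le R_n\}.$$
For large $n$ we have $b^{-p}\le n^{p/(2\beta+p)}$, and $p/(2\beta+p)<1/3$. Hence (10.2) gives $\|\theta\|=o_p(R_n)$. It also shows that $f_\theta\in\mathcal U$ with probability tending to one. We use the prior $\pi(\cdot\mid\Theta)$, under which $f_\theta$ is a density.

Next we approximate the posterior. Uniformly on $\Theta$, the log-likelihood ratio differs by $O(n^{-1/2}R_n^3)=o(1)$ from
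$$\Lambda(\theta)=n^{-1/2}\sum_{j=1}^n\theta(\varepsilon_j)-\frac1{2n}\sum_{j=1}^n\theta(\varepsilon_j)^2.$$
Let $\pi^*$ be the probability measure proportional to $e^\Lambda\pi$. The posterior is then within $o(1)$ of $\pi^*(\cdot\mid\Theta)$ in total variation. Under $\pi^*$, the sequence $(\zeta_i)$ is Gaussian with covariance $(\mathrm{Id}+M)^{-1}$, where
$$M_{il}=\frac1n\sum_{j=1}^n\theta_i(\varepsilon_j)\theta_l(\varepsilon_j).$$
Under each $f_\theta$ with $\theta\in\Theta$, (10.4) bounds the operator norm of $EM$ by $\tau^2+o(1)$. Since $\sum_i\theta_i^2\le Cb^{-p}$, the expected squared Hilbert–Schmidt norm of $M-EM$ is at most $Cb^{-2p}/n\to0$. So, with probability tending to one, $\pi^*$ is the law of $\mu+\xi$. Here $\mu$ depends only on the data, and $\xi$ is centered Gaussian with covariance between $(2+\tau^2)^{-1}$ times and one times that of $\pi$.

We now remove the conditioning on $\Theta$. The posterior mass of $\Theta/5$ tends to one in probability, because its expectation is the prior mass. Suppose $\|\mu\|>R_n/2$, and put $\mu'=R_n\mu/(2\|\mu\|)$. Then $\Theta/5$ and $\mu'+\Theta/5$ are disjoint subsets of $\Theta$. By Anderson's inequality, the second has at least the $\pi^*$-measure of the first, so that $\pi^*(\Theta/5\mid\Theta)\le1/2$. It follows that $\|\mu\|\le R_n/2$ with probability tending to one. On this event,
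$$\pi^*(\Theta)\ge P(\xi\in\Theta/2)\ge\pi(\Theta/2)\to1.$$
Thus the posterior is within $o_p(1)$ of $\pi^*$ in total variation.

Finally, $n^{1/2}(f_\theta-f_0)*Q=Q*(f_0\theta)$ is linear in $\theta$. Apply Anderson's inequality, first to the shift and then to the covariance. Uniformly in $t$, the posterior probability of $n^{1/2}\|T_n-f_\theta*Q\|>t$ is at least
$$P\big(\tau(2+\tau^2)^{-1/2}\|Q*u\|>t\big)-o_p(1).$$
Choose $\tau$ with $\tau(2+\tau^2)^{-1/2}>\lambda$, take expectations, and use (10.3). ∎

If (E) fails, apply Lemma 3 with $k=K$, $b=b_n^{1/2}$ and $t_n=c\Gamma(b)\to\infty$. By (2.3), $P(\|W^w_{q_b}\|>t_n)\ge1/2$ for small $c$. This proves (c).

## 11. Proof of Theorem 4

Put $z_i=r(x_i)$, $s_i=\operatorname{sign}r''(x_i)$, $a_i=g(x_i)(2/|r''(x_i)|)^{1/2}$ and $l=\log(1/b)$. Let $w$ be $f$ or $(f-a)_+$ with $0<a<\|f\|$, and set
$$v_w(y)=\sum_ia_i^2\,w(y-z_i).$$
Let $k$ be a kernel as in Lemma 3, and write $u=k_b*Q$ and $S=W_u^w$. We show that, as $b\to0$,
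$$\|S\|/l\to(2\|v_w\|)^{1/2}\quad\text{in probability}.\tag{11.1}$$

The density $q(z)$ is the sum of $g/|r'|$ over the preimages of $z$. Expanding $r$ at the $x_i$, we find
$$|u(z)|\le C\sum_i(|z-z_i|+b)^{-1/2},\qquad u(z_i+t)=|t|^{-1/2}\big(a_i\mathbf 1[s_it>0]+o(1)\big).\tag{11.2}$$
The second relation is uniform in $bl\le|t|\le1/l$. The remaining values of $z$ contribute $O(\log l)$ to $\int u^2$. Since $w$ is Lipschitz,
$$ES(y)^2=l\big(v_w(y)+o(1)\big)$$
uniformly in $y$ and $f$. We also get $\|u\|_2^2\asymp V(b)\asymp l$, and Lemma 1 gives $\|u'\|_2^2\le Cl/b^2$.

*Upper bound in (11.1).* Let $\varsigma^2=\sup_yES(y)^2$. For $j\ge2$ we have $\|S\|^j\le j\int|S|^{j-1}|S'|$. The $j$th absolute moment of a standard normal variable is at most $C(j/e)^{j/2}$. Hölder's inequality therefore gives
$$E\|S\|^j\le Cj(j/e)^{j/2}\varsigma^{j-2}\int\big(ES(y)^2\,ES'(y)^2\big)^{1/2}dy\le Cj(j/e)^{j/2}\varsigma^{j-2}\,l/b.$$
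For $j=2l$, the $j$th root of the right side is $(1+o(1))(2\|v_w\|)^{1/2}l$. Markov's inequality gives the upper bound. For $w=f$ it is uniform in $f\in\mathcal F$.

*Lower bound in (11.1).* We compare $S$ with a branching random walk, as is usual for logarithmically correlated fields; see, for example, [2]. Let $y_0$ maximize $v_w$. Consider $x,y$ within $1/l$ of $y_0$ with $|x-y|\ge bl^3$. We have
$$E(S(x)-S(y))^2=\int\big(u(x-z)-u(y-z)\big)^2w(z)\,dz.$$
Restrict the integral to the disjoint sets on which $|x-z-z_i|$, or $|y-z-z_i|$, lies between $bl$ and $|x-y|/l$. By (11.2), the other of the two terms is negligible on each such set. Hence
$$E(S(x)-S(y))^2\ge2\|v_w\|\log(|x-y|/b)-o(l).\tag{11.3}$$

Fix an integer $D\ge2$, put $B=\lfloor b^{-1/D}/(2l)\rfloor$, and consider the points
$$y_0+\sum_{j=1}^{D-1}i_jb^{j/D},\qquad i_j\in\{0,\dots,B-1\}.$$
They lie within $1/l$ of $y_0$ and form the leaves of a $B$-ary tree of depth $D-1$. Two points whose digits first differ at position $j$ are at least $b^{j/D}/2$ apart. By (11.3), the variance of the increment between them is at least $(2-o(1))(D-j)\|v_w\|l/D$.

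These increments therefore dominate those of a branching random walk on the tree with independent centered normal steps of variance $(1-o(1))\|v_w\|l/D$. Follow the largest step in each generation and use the Sudakov–Fernique inequality. This gives
$$E\|S\|\ge(1-o(1))(D-1)\big(\|v_w\|l/D\big)^{1/2}(2\log B)^{1/2}=\Big(1-\frac1D-o(1)\Big)(2\|v_w\|)^{1/2}l.$$
Since $D$ is arbitrary and $\varsigma=O(l^{1/2})$, concentration completes the proof of (11.1).

*The estimator.* Remove from $[0,1]$ the $b^{1/2}$-neighborhoods of the $x_i$. They have probability $O(b^{1/2})$. On each remaining interval, $r$ is monotone, and $g/|r'|$ has supremum and total variation $O(b^{-1/2})$. It follows that $\|q(\cdot+t)-q\|_1\le Cb^{1/2}$ for $|t|\le b$. Since $h^{(\beta)}=f^{(\beta)}*q$, the vanishing moments of $K$ give
$$\|h_b-h\|\le C\|f^{(\beta)}\|\,b^{\beta+1/2}.$$
For $b=n^{-1/(2\beta+1)}$ this is $O(n^{-1/2})$. Hence (2.4) and (3.3) yield
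$$N^{1/2}\|\hat h-h\|=\|W^f_{q_b}\|+o_p(l).$$
Now $l=\log n/(2\beta+1)$ and $\sigma(f)=(2\|v_f\|)^{1/2}/(2\beta+1)$. The assertions on $\hat h$ follow from (11.1).

*The converse.* Apply Lemma 3 with a nonnegative kernel, so that $\|k\|_1=1$, and with $b=n^{-1/(2\beta+1)}\log n$. Take $\lambda'\in(\lambda,1)$ and $t_n=\lambda'\sigma(f_0)\log n$. As $a\to0$, the function $v_w$ for $w=(f_0-a)_+$ converges uniformly to $v_{f_0}$. For small $a$, (11.1) therefore gives $P(\|W^w_{k_b*Q}\|>t_n)\to1$. Lemma 3 with the factor $\lambda/\lambda'$ completes the proof. ∎

## References

[1] Bickel, P.J. (1982). On adaptive estimation. *Ann. Statist.* **10**.

[2] Bolthausen, E., Deuschel, J.-D. and Giacomin, G. (2001). Entropic repulsion and the maximum of the two-dimensional harmonic crystal. *Ann. Probab.* **29**.

[3] Chernozhukov, V., Chetverikov, D., Demirer, M., Duflo, E., Hansen, C., Newey, W. and Robins, J. (2018). Double/debiased machine learning for treatment and structural parameters. *Econom. J.* **21**.

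[4] Donoho, D.L. and Liu, R.C. (1991). Geometrizing rates of convergence, II and III. *Ann. Statist.* **19**.

[5] Escanciano, J.C. and Jacho-Chávez, D.T. (2012). $\sqrt n$-uniformly consistent density estimation in nonparametric regression models. *J. Econometrics* **167**.

[6] Fitzpatrick, B., Loughman, J. and Flitcroft, D.I. (2021). A multiple regression-enhanced convolution estimator for the density of a response variable in the presence of additional covariate information. arXiv:2104.08361.

[7] Frees, E.W. (1994). Estimating densities of functions of observations. *J. Amer. Statist. Assoc.* **89**.

[8] Ghosal, S. (2000). Asymptotic normality of posterior distributions for exponential families when the number of parameters tends to infinity. *J. Multivariate Anal.* **74**.

[9] Giné, E. and Mason, D.M. (2007). On local U-statistic processes and the estimation of densities of functions of several sample variables. *Ann. Statist.* **35**.

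[10] Giné, E. and Nickl, R. (2008). Uniform central limit theorems for kernel density estimators. *Probab. Theory Related Fields* **141**.

[11] Giné, E. and Nickl, R. (2016). *Mathematical Foundations of Infinite-Dimensional Statistical Models.* Cambridge Univ. Press.

[12] Györfi, L., Kohler, M., Krzyżak, A. and Walk, H. (2002). *A Distribution-Free Theory of Nonparametric Regression.* Springer.

[13] Hunt, B.R. and Kaloshin, V.Yu. (1997). How projections affect the dimension spectrum of fractal measures. *Nonlinearity* **10**.

[14] Kaufman, R. (1968). On Hausdorff dimension of projections. *Mathematika* **15**.

[15] Komlós, J., Major, P. and Tusnády, G. (1975). An approximation of partial sums of independent RV's, and the sample DF. I. *Z. Wahrsch. Verw. Gebiete* **32**.

[16] Ledoux, M. and Talagrand, M. (1991). *Probability in Banach Spaces.* Springer.

[17] Li, S. and Tu, Y. (2016). $\sqrt n$-consistent density estimation in semiparametric regression models. *Comput. Statist. Data Anal.* **104**.

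[18] Müller, U.U. (2012). Estimating the density of a possibly missing response variable in nonlinear regression. *J. Statist. Plann. Inference* **142**.

[19] Müller, U.U., Schick, A. and Wefelmeyer, W. (2013). Non-standard behavior of density estimators for functions of independent observations. *Comm. Statist. Theory Methods* **42**.

[20] Nickl, R. (2009). On convergence and convolutions of random signed measures. *J. Theoret. Probab.* **22**.

[21] Radulović, D. and Wegkamp, M. (2009). Uniform central limit theorems for pregaussian classes of functions. *IMS Collections* **5** 84–102.

[22] Schick, A. (1993). On efficient estimation in regression models. *Ann. Statist.* **21**.

[23] Schick, A. and Wefelmeyer, W. (2009). Non-standard behavior of density estimators for sums of squared observations. *Statist. Decisions* **27**.

[24] Schick, A. and Wefelmeyer, W. (2013). Uniform convergence of convolution estimators for the response density in nonparametric regression. *Bernoulli* **19** 2250–2276.

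[25] Söhl, J. and Trabs, M. (2012). A uniform central limit theorem and efficiency for deconvolution estimators. *Electron. J. Stat.* **6**.

[26] Støve, B. and Tjøstheim, D. (2012). A convolution estimator for the density of nonlinear regression observations. *Scand. J. Stat.* **39**.

[27] van der Vaart, A.W. (1998). *Asymptotic Statistics.* Cambridge Univ. Press.

[28] Zygmund, A. (1959). *Trigonometric Series*, 2nd ed. Cambridge Univ. Press.
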